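\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wecsp}{\operatorname{WECSP}}
\newcommand{\opt}{\operatorname{Opt}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{\bf A Dichotomy for Approximating Weighted Boolean Edge-CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
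\maketitle

\begin{abstract}
Boolean edge-CSPs generalize matchings and general factors. Every vertex of a graph carries a cost function on the subsets of its incident edges, every edge has a weight, and we look for a subgraph of minimum total cost. We classify the approximability of this problem for every finite set of cost functions, of any arity, with or without hard constraints. Apart from two classical polynomial-time cases, the boundary is given by valuated $\Delta$-matroids. If all cost functions are valuated $\Delta$-matroids, then for every $\eps>0$ we find in polynomial time a solution that costs no more than the optimum and is inconsistent on at most an $\eps$ fraction of the edges. In all remaining cases this task is NP-hard for some $\eps>0$. We also prove that approximate counting can be NP-hard for $\Delta$-matroid constraints, already for general factors.
\end{abstract}

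\section{Introduction}

A perfect matching selects exactly one edge at every vertex of a graph, and one of maximum weight can be found in polynomial time~\cite{Edm65}. The \emph{general factor problem} of Lov\'asz~\cite{Lov72} replaces ``exactly one'' by a set $D$ of permitted degrees, called a \emph{degree constraint}. Suppose that no $D$ has a gap of length more than one, that is, consecutive elements of $D$ differ by at most two. Then the decision problem is tractable~\cite{Cor88}, and so is the weighted problem~\cite{DP17,Kob22}.

A vertex may also care about which of its edges are selected, and not only about how many. This gives the \emph{Boolean edge-CSP}, the Boolean constraint satisfaction problem in which every variable occurs twice. Feder~\cite{Fed01} showed that, in the presence of constants, the restriction to two occurrences can only help when all constraints are $\Delta$-matroids. In the \emph{weighted} problem the edges have weights. We also allow each vertex to charge a cost, finite or infinite, for each subset of its edges.

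Shao and \v{Z}ivn\'y~\cite{SZ23} studied the weighted problem for degree constraints of arity at most three, and named the general classification as a further goal. We address it from the side of approximation: \emph{for which constraints can weighted Boolean edge-CSPs be solved almost optimally in polynomial time?}

Gadget reductions to matchings cannot answer this question. Among degree constraints with gaps of length at most one, they reach only the intervals $\{p,p+1,\dots,q\}$ and the parity intervals $\{p,p+2,\dots,q\}$~\cite{SZ23}. Another natural route is sampling at low temperature, especially now that perfect matchings can be approximately counted in all graphs~\cite{Ope26,LM26}. Our first result shows that approximate counting fails for every degree constraint that those gadgets miss. The \emph{partition function} of an instance is the sum, over all factors, of the product of the weights of their edges.

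\begin{theorem}\label{thm:count}
Let $D$ be a degree constraint with gaps of length at most one that is neither an interval nor a parity interval. There is $c>1$ such that approximating the partition function within a factor $c^{n}$ is NP-hard on $n$-vertex graphs of bounded degree with positive rational edge weights in which every constraint is $D$ or $\{1\}$.
\end{theorem}

McQuillan~\cite{McQ12} proved that counting with $\Delta$-matroid constraints is, outside a few special cases, at least as hard to approximate as counting perfect matchings, and left the exact status open. Theorem~\ref{thm:count} shows that it can be NP-hard.

\smallskip\noindent\textbf{Previous results beyond degree constraints}\quad
The unweighted problem is known to be tractable for several classes of $\Delta$-matroids~\cite{Fed01,DF03}, including all even ones~\cite{KKR18}. With weights, algorithms are known under further structure, such as valuated matroids on a bipartite graph~\cite{Mur96}, or linear $\Delta$-matroids over a common field~\cite{KW24}. Kuivinen~\cite{Kui06} obtained partial results on the approximability of Max Ones with two occurrences per variable. When the number of occurrences is unrestricted, Boolean valued CSPs were classified by Cohen, Cooper, Jeavons and Krokhin~\cite{CCJK06}. We know of no earlier classification, exact or approximate, of weighted Boolean edge-CSPs for all finite sets of constraints.

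\smallskip\noindent\textbf{Our main contribution}\quad
For a cost function $f:\{0,1\}^k\to\QQ\cup\{\infty\}$ and $w\in\RR^k$, let $\Min(f,w)$ be the set of minimizers of $f(x)+w\cdot x$. A \emph{tie} of $f$ is a set $\Min(f,w)$ with exactly two elements. Three features of these sets govern the problem:
\begin{itemize}
\item a \emph{long tie} is a tie whose elements differ in at least three coordinates;
\item a \emph{mixed tie} is a tie whose elements are incomparable in the coordinatewise order;
\item a \emph{corner} is a set $\Min(f,w)$ whose projection onto some two coordinates has exactly three elements.
\end{itemize}
Following Cheung, Chin, Liu and Vinzant~\cite{CCLV25}, we call a function without long ties a \emph{valuated $\Delta$-matroid}. No parity condition is imposed, so this is broader than the notion of Dress and Wenzel~\cite{DW91}. The class contains all $\Delta$-matroid relations (Lemma~\ref{lem:delta}), all valuated matroids and all binary cost functions.

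A \emph{labeling} lets each of the two endpoints of an edge decide whether to select it, and charges half of the edge's weight for each selection. An edge is \emph{broken} if its endpoints disagree. Let $m$ be the number of edges, and let $\opt$ be the minimum cost of a labeling without broken edges.

\begin{theorem}\label{thm:alg}
Fix $d$. There is an algorithm that takes $\eps\in(0,1)$ and an instance whose cost functions are valuated $\Delta$-matroids of arity at most $d$, and either returns a labeling of finite cost at most $\opt$ with at most $\eps m$ broken edges, or correctly reports that $\opt=\infty$. Its running time is $2^{2^{O(1/\eps)}}$ times a polynomial in the input size.
\end{theorem}

The edge weights are arbitrary rationals given in binary, and the guarantee does not depend on their size. In polynomial time one may take $\eps=O(1/\log\log m)$. Theorem~\ref{thm:alg} is the missing case of a complete classification. Write $\wecsp(\Gamma)$ for the problem with cost functions from $\Gamma$.

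\begin{theorem}\label{thm:dich}
Let $\Gamma$ be a finite set of cost functions.
\begin{enumerate}
\item If $\Gamma$ has no mixed tie, or has no corner, then $\wecsp(\Gamma)$ is solvable exactly in polynomial time.
\item If $\Gamma$ has no long tie, then for every $\eps>0$ a labeling of cost at most $\opt$ with at most $\eps m$ broken edges can be found in polynomial time, whenever $\opt<\infty$.
\item Otherwise there is $\eps>0$ for which it is NP-hard to find a labeling of cost at most $\opt+\eps m$ with at most $\eps m$ broken edges. This holds for feasible instances with edge weights from a fixed finite set.
\end{enumerate}
\end{theorem}

A broken edge can be repaired by overruling one endpoint: select the edge if its weight is negative, and discard it otherwise. This does not increase the edge's contribution to the cost, and it changes the input of only one cost function. Hence we obtain the following.

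\begin{corollary}
For any finite set of $\Delta$-matroid relations and any $\eps>0$, one can find in polynomial time a subgraph that violates at most $\eps m$ constraints and whose weight is at least as good as that of every feasible subgraph. If $\Gamma$ is finite-valued, then $\wecsp(\Gamma)$ can be approximated within an additive error $\eps m$ for every $\eps>0$ in cases~1 and~2, and this is NP-hard for some $\eps>0$ in case~3.
\end{corollary}

We do not obtain an exact polynomial-time algorithm in case~2. For exact optimization, Theorem~\ref{thm:dich} settles all other cases and leaves this one open. We do show that gadgets built from valuated $\Delta$-matroids are again valuated $\Delta$-matroids (Corollary~\ref{cor:closed}), so they cannot simulate a third occurrence of a variable.

Our algorithm is a local search on balls of radius $O(1/\eps)$. Improving a solution by short augmentations is a classical idea for matchings~\cite{HK73} and for unweighted matroid parity~\cite{LSV13}. The difficulty here is that two solutions cannot in general exchange an alternating path. For example, no path can be exchanged at a vertex with constraint $\{0,2,3\}$ that has degree $0$ in one solution and degree $3$ in the other. We therefore do not decompose solutions at all. We deform the boundary condition of a ball continuously, and show that the disturbance moves towards the center at bounded speed.

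\smallskip\noindent\textbf{Relation with valued constraint satisfaction problems}\quad
The two classes in case~1 are the submodular functions, and the functions that are affine on a domain defined by constants, equalities and disequalities. Both are tractable for any number of occurrences~\cite{CCJK06}. Valuated $\Delta$-matroids are thus the only new class that appears when variables occur twice.

Case~1 also adds to the subcubic dichotomy as stated in~\cite{SZ23}. The constraint $\{1\}$ of arity two and the unrestricted constraints $\{0,\dots,k\}$ of arity $k$ have no corner. They remain tractable in the presence of $\{0,3\}$, and should be included among the tractable cases listed there.

\smallskip\noindent\textbf{Organization}\quad
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:alg} presents the algorithm and derives Theorem~\ref{thm:alg} from a structural theorem on locally optimal labelings. That theorem is proved in Section~\ref{sec:local}, using a lemma on networks that is proved in Section~\ref{sec:short}. Section~\ref{sec:dich} completes the classification. Appendix~\ref{app} treats $\Delta$-matroid relations and proves Theorem~\ref{thm:count}.

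\section{Preliminaries}\label{sec:pre}

A \emph{cost function} is a map $f:\{0,1\}^k\to\QQ\cup\{\infty\}$ whose domain $\dom f=\{x: f(x)<\infty\}$ is nonempty. A relation is identified with the function that is $0$ on it and $\infty$ elsewhere. We write $x\sd y$ for the set of coordinates in which $x$ and $y$ differ. Graphs may have parallel edges. Each edge consists of two \emph{half-edges}, one at each endpoint, and $\bar h$ denotes the other half of $h$.

\begin{definition}
An instance of $\wecsp(\Gamma)$ consists of a graph $G=(V,E)$, weights $\omega:E\to\QQ$, and for each $v\in V$ a function $f_v\in\Gamma$ whose coordinates are the half-edges at $v$. A \emph{labeling} $x$ assigns a value $x_h\in\{0,1\}$ to each half-edge $h$. Its cost is
\[
\cost(x)=\sum_{v\in V}f_v(x_v)+\frac12\sum_{e=\{h,\bar h\}\in E}\omega(e)\,(x_h+x_{\bar h}),
\]
where $x_v$ is the restriction of $x$ to the half-edges at $v$. The set of broken edges is $\partial x=\{\{h,\bar h\}: x_h\ne x_{\bar h}\}$. The task is to minimize $\cost(x)$ subject to $\partial x=\emptyset$, and the minimum is denoted by $\opt$.
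\end{definition}

Labelings without broken edges are just subgraphs, and maximum weight problems are obtained by negating $\omega$. For $\lambda>0$ we put
\[
\cost_\lambda(x)=\cost(x)+\lambda|\partial x|.
\]
The \emph{ball} $B(o,r)$ is the set of vertices at distance at most $r$ from the vertex $o$. A labeling $z$ is \emph{$r$-close} to $x$ if all half-edges of $x\sd z$ are at vertices of a single ball of radius $r$.

Adding a linear function to $f$ does not change its ties. Every set $\Min(f,w)$ is attained by a rational $w$, since the admissible $w$ are described by rational linear equations and strict inequalities. By giving a coordinate a very large positive or negative weight we can \emph{pin} it to $0$ or $1$. Thus a tie of a function obtained from $f$ by fixing some coordinates is also a tie of $f$.

We shall use one standard fact about polytopes.

\begin{lemma}\label{lem:cone}
Let $A=\Min(f,w)$, let $x,y\in A$, and let $i\in x\sd y$. Then there is $z\in A$ such that $\{x,z\}$ is a tie of $f$ and $i\in x\sd z\subseteq x\sd y$.
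\end{lemma}

\begin{proof}
The points of $A$ are the vertices of the polytope $\conv A$. Hence $y-x$ is a positive combination of vectors $z-x$, where each $z$ is a neighbor of $x$ on this polytope. In any fixed coordinate the nonzero entries of these vectors have the same sign, so there is no cancellation. Therefore each such $z$ has $x\sd z\subseteq x\sd y$, and one of them has $i\in x\sd z$. The pair $\{x,z\}$ is the set of minimizers on $A$ of some linear function $w'$, so it equals $\Min(f,w+tw')$ for small $t>0$.
\end{proof}

\section{Algorithm}\label{sec:alg}

We allow broken edges at a price $\lambda$ each, run a local search, and raise the price slowly until few broken edges remain. Scale the instance so that all finite values of the $f_v$ and all numbers $\omega(e)/2$ are integers. Let $W\ge1$ bound the difference between the costs of any two labelings of finite cost. We may take one plus $\sum_e|\omega(e)|$ plus the sum of the ranges of the finite values of the $f_v$.

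\begin{algorithm}[!h]
\caption{Finding a labeling of cost at most $\opt$ with few broken edges}\label{alg:main}
\KwIn{An instance with $m$ edges and maximum degree at most $d$, and $\eps\in(0,1)$.}
\KwOut{A labeling, or ``No''.}
$r\leftarrow\lceil 22/\eps\rceil$, \ $\alpha\leftarrow 1/(r+1)$, \ $b\leftarrow(d+1)^{r+1}$\;
\lIf{$\eps m\le 2b$}{solve the instance by exhaustive search and stop}
$x\leftarrow$ a labeling of minimum cost, found separately at each vertex\;
$\lambda\leftarrow 1/(2m)$\;
\While{$|\partial x|>\eps m$}{
\uIf{some $z$ that is $r$-close to $x$ has $\cost_\lambda(z)<\cost_\lambda(x)-\alpha\lambda$}{$x\leftarrow z$\;}
\uElseIf{$\lambda\eps m\ge 2W$}{\KwRet ``No''\;}
\Else{$\lambda\leftarrow(1+\alpha)\lambda$\;}
}
\KwRet $x$\;
\end{algorithm}

The analysis rests on the following structural result. It says that a labeling which cannot be improved inside any ball cannot be improved much in the whole graph.

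\begin{theorem}\label{thm:local}
Consider an instance in which every $f_v$ is a valuated $\Delta$-matroid. Let $\lambda>0$ and $\delta\ge0$, let $r\ge0$ be an integer, and let $x$ be a labeling of finite cost. Suppose that
\[
\cost_\lambda(z)\ge\cost_\lambda(x)-\delta\,|x\sd z|\qquad\text{for every $z$ that is $r$-close to $x$.}
\]
Then
\[
\cost_\lambda(y)\ge\cost_\lambda(x)-\Bigl(\delta+\frac{4\lambda}{r+1}\Bigr)|x\sd y|\qquad\text{for every labeling $y$.}
\]
\end{theorem}

\begin{remark}
The error term does not depend on the cost functions, their arities or the weights. Its order is best possible. Take a long cycle with constraint $\{0,2\}$ at every vertex and all weights equal to $-2\lambda/(2r+1)$. The all-zero labeling satisfies the hypothesis with $\delta=0$, while the all-one labeling gains $\lambda/(2r+1)$ per half-edge.

The theorem fails if long ties are allowed. Take a cubic graph of girth at least $2r+2$ with constraint $\{0,3\}$ at every vertex and all weights equal to $-2\lambda/3$. Switching on $k$ vertices of a ball gains $k\lambda$ and breaks at least $k+2$ edges, so the all-zero labeling again satisfies the hypothesis with $\delta=0$. But the all-one labeling gains $\lambda/3$ per half-edge, however large $r$ is.
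\end{remark}

Call a maximal run of iterations with the same value of $\lambda$ a \emph{phase}. Suppose that the test in line~6 fails. Then Theorem~\ref{thm:local} applies with $\delta=\alpha\lambda$. As there are $2m$ half-edges, we get
\begin{equation}\label{eq:end}
\cost_\lambda(x)\le\min_y\cost_\lambda(y)+10\alpha\lambda m .
\end{equation}
Multiplying $\lambda$ by $1+\alpha$ adds at most $\alpha\lambda m$ to the left side, and does not decrease the minimum. Within a phase $\cost_\lambda(x)$ only decreases. Therefore, throughout every phase except the first,
\begin{equation}\label{eq:inv}
\cost_\lambda(x)\le\min_y\cost_\lambda(y)+11\alpha\lambda m\le\opt+11\alpha\lambda m .
\end{equation}

\begin{lemma}\label{lem:correct}
If Algorithm~\ref{alg:main} returns a labeling $x$, then $\cost(x)$ is finite, $\cost(x)\le\opt$ and $|\partial x|\le\eps m$. If it returns ``No'', then $\opt=\infty$.
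\end{lemma}

\begin{proof}
We may assume $\eps m>2b$. The cost of $x$ is always finite, and the bound on $|\partial x|$ is the stopping condition. Let $x^0$ be the initial labeling, so that $\cost(x^0)\le\opt$.

During the first phase, $\cost(x)\le\cost_\lambda(x)\le\cost_\lambda(x^0)\le\cost(x^0)+\frac12$. Costs are integers, so $\cost(x)\le\opt$.

Now suppose that $x$ is returned in a later phase. Before the last move there were more than $\eps m$ broken edges. The vertices of a ball of radius $r$ carry at most $b$ half-edges. Hence
\[
|\partial x|>\eps m-b>\eps m/2\ge 11\alpha m .
\]
By~\eqref{eq:inv}, $\cost(x)\le\opt+11\alpha\lambda m-\lambda|\partial x|\le\opt$.

Finally, suppose that ``No'' is returned. By~\eqref{eq:end} and $10\alpha\le\eps/2$,
\[
\cost(x)+\lambda\eps m<\cost_\lambda(x)\le\opt+\lambda\eps m/2 .
\]
So $\opt-\cost(x)>\lambda\eps m/2\ge W$, which forces $\opt=\infty$.
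\end{proof}

\begin{lemma}\label{lem:time}
For fixed $d$, Algorithm~\ref{alg:main} runs in time $2^{2^{O(1/\eps)}}$ times a polynomial in the input size.
\end{lemma}

\begin{proof}
The exhaustive search examines at most $2^{2b/\eps}$ subgraphs. Otherwise there are $O(\alpha^{-1}\log(4W/\eps))$ phases, and $\lambda$ has bit length polynomial in $\log(mW)$ and $1/\eps$. At the start of a phase, $\cost_\lambda(x)$ exceeds its minimum by at most $\lambda m$. This follows from the choice of $x^0$ in the first phase, and from~\eqref{eq:inv} in later ones. Each move gains more than $\alpha\lambda$, so a phase has at most $m/\alpha$ moves. Each test in line~6 examines at most $|V|2^{b}$ labelings.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} give Theorem~\ref{thm:alg}.

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

The plan is to move the boundary condition of a ball gradually from $x$ to a competitor $y$. The optimal labeling of the ball then changes in jumps. The key point is that an elementary jump involves at most two boundary edges, however large the boundary is.

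\begin{definition}[Network]
A \emph{network} is a graph with a cost function at each vertex, in which some edges, called \emph{terminals}, have only one endpoint. Its \emph{total function} has one Boolean coordinate for each edge, terminal or not, and is the sum of the cost functions of the vertices.
\end{definition}

\begin{lemma}\label{lem:short}
If all cost functions of a network are valuated $\Delta$-matroids, then the two elements of any tie of its total function differ on at most two terminals.
\end{lemma}

The two elements may differ on many edges that are not terminals. We prove Lemma~\ref{lem:short} in Section~\ref{sec:short}, and now use it to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\delta'>\delta$ and $\kappa>4\lambda/(r+1)$, and let $y$ minimize
\[
\cost_\lambda(y)+(\delta'+\kappa)\,|x\sd y|
\]
over all labelings. We show that $y=x$. The theorem then follows by letting $\delta'$ and $\kappa$ tend to their lower bounds. Suppose, for a contradiction, that $y_o\ne x_o$ for some vertex $o$.

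Let $H$ be the set of half-edges at the vertices of $B(o,r)$. For $0\le j\le r$, let the \emph{layer} $L_j$ consist of the half-edges at vertices at distance exactly $r-j$ from $o$, and put $I_j=L_j\cup\dots\cup L_r$. Let $T=\{h\in H:\bar h\notin H\}$. Then $T\subseteq L_0$, and $L_r$ is the set of half-edges at $o$.

For $z\in\{0,1\}^H$, let $\Phi(z)$ be the sum of the terms of $\cost_\lambda$ that involve only half-edges of $H$. These are the costs of the vertices of the ball, the weights of the half-edges in $H$, and the penalties for broken edges with both halves in $H$. Up to a linear function, $\Phi$ is the total function of a network with terminal set $T$. To see this, subdivide each edge inside the ball by a vertex with cost function $(a,a')\mapsto\lambda|a-a'|$, which is binary and so has no long tie. By Lemma~\ref{lem:short},
\begin{equation}\label{eq:two}
|(z\sd z')\cap T|\le2\qquad\text{for every tie $\{z,z'\}$ of $\Phi$.}
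\end{equation}

For $t\in[0,r+1]$, put $\theta_j(t)=\min\{1,\max\{0,t-j\}\}$ and define
\begin{align*}
\Psi_t(z)={}&\Phi(z)+\sum_{j=0}^{r}\bigl(\delta'+\kappa\,\theta_j(t)\bigr)\sum_{h\in L_j}|z_h-x_h|\\
&+\lambda\sum_{h\in T}\Bigl(\Bigl(1-\frac{t}{r+1}\Bigr)|z_h-x_{\bar h}|+\frac{t}{r+1}\,|z_h-y_{\bar h}|\Bigr).
\end{align*}
Each $\Psi_t$ is $\Phi$ plus an affine function of $z$. By the hypothesis on $x$ and since $\delta'>\delta$, the restriction of $x$ to $H$ is the unique minimizer of $\Psi_0$. By the choice of $y$, the restriction of $y$ to $H$ minimizes $\Psi_{r+1}$. We claim:
\begin{center}
\emph{For $0\le j\le r$ and $t\in[j,j+1]$, every minimizer of $\Psi_t$ agrees with $x$ on $I_j$.}
\end{center}
For $j=r$ and $t=r+1$ this gives $y_o=x_o$, the desired contradiction.

We prove the claim by induction on $j$. It holds at $t=j$, by uniqueness if $j=0$ and by the previous step otherwise. On $[j,j+1]$ we have $\Psi_t=\Psi_j+(t-j)\ell$, where
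\[
\ell(z)=\kappa\sum_{h\in L_j}|z_h-x_h|+\frac{\lambda}{r+1}\sum_{h\in T}\bigl(|z_h-y_{\bar h}|-|z_h-x_{\bar h}|\bigr).
\]
Suppose that the claim fails somewhere in this interval. The times at which a given $z$ is a minimizer form a closed set, so there is a first time $\tau>j$ at which it fails. Let $A$ be the set of minimizers of $\Psi_\tau$. For $t$ slightly smaller than $\tau$, the minimizers of $\Psi_t$ are exactly the elements of $A$ on which $\ell$ is largest. Hence
\begin{equation}\label{eq:max}
\text{every maximizer of $\ell$ on $A$ agrees with $x$ on $I_j$.}
\end{equation}
Let $z$ be such a maximizer. Some element of $A$ differs from $x$, and hence from $z$, on $I_j$. By Lemma~\ref{lem:cone} there is $z'\in A$ that differs from $z$ on $I_j$ and such that $\{z,z'\}$ is a tie of $\Phi$. There are two cases.

\begin{itemize}
\item $z$ and $z'$ differ on $L_j$.

The first sum in $\ell$ is zero at $z$ and at least one at $z'$. By~\eqref{eq:two}, at most two terms of the second sum change, each by at most two. Thus
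\[
\ell(z')-\ell(z)\ge\kappa-\frac{4\lambda}{r+1}>0,
\]
contrary to the choice of $z$.

\item $z$ and $z'$ agree on $L_j$.

Then $j<r$, and they differ on $I_{j+1}$. Let $u$ equal $z'$ on $I_{j+1}$ and $z$ elsewhere, and let $u'$ equal $z$ on $I_{j+1}$ and $z'$ elsewhere. Every term of $\Psi_\tau$ involves one layer or two consecutive layers, so no term involves both $I_{j+1}$ and $H\setminus I_j$. It follows that
\[
\Psi_\tau(u)+\Psi_\tau(u')=\Psi_\tau(z)+\Psi_\tau(z'),
\]
and so $u\in A$. The function $\ell$ does not depend on the coordinates in $I_{j+1}$, so $\ell(u)=\ell(z)$. But $u$ differs from $x$ on $I_j$, contrary to~\eqref{eq:max}.
\end{itemize}
This proves the claim and the theorem.
\end{proof}

\section{Proof of Lemma~\ref{lem:short}}\label{sec:short}

Bouchet and Cunningham~\cite{BC95} showed that $\Delta$-matroids are closed under composition. Lemma~\ref{lem:short} is a valued form of this fact that also keeps track of the internal edges.

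\begin{proof}[Proof of Lemma~\ref{lem:short}]
We use induction on the number of edges that are not terminals. If there are none, the total function is a sum of functions on disjoint sets of coordinates. Each set of minimizers is then a product, so the elements of a tie differ at only one vertex, and there in at most two coordinates.

Otherwise let $T$ be the set of terminals, and let $e\notin T$ be an edge. Cut $e$ into two new terminals $p$ and $q$. The lemma holds for the new network, whose terminal set is $T\cup\{p,q\}$. Write its total function as $\Phi'(z,a,b)$, where $a$ and $b$ are the values of $p$ and $q$. The total function of the original network is $\Phi(z,c)=\Phi'(z,c,c)$.

Let $\{(x,c),(y,c')\}$ be a tie of $\Phi$. After adding a linear function to $\Phi'$, we may assume that these two points are exactly the minimizers of $\Phi$. If $c=c'$, then pinning $p$ and $q$ to $c$ shows that $\{(x,c,c),(y,c,c)\}$ is a tie of $\Phi'$, and we are done.

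So let $c=0$ and $c'=1$, and write $\Phi_{ab}=\Phi'(\cdot,a,b)$. Then $x$ is the unique minimizer of $\Phi_{00}$, and $y$ is the unique minimizer of $\Phi_{11}$.

If $\Phi_{01}$ and $\Phi_{10}$ are identically infinite, then $\{(x,0,0),(y,1,1)\}$ is a tie of $\Phi'$. Its elements differ on $p$ and $q$, so $x$ and $y$ agree on $T$.

Otherwise we may assume by symmetry that $\Phi_{10}$ takes a finite value. Add a small generic linear function of $z$. Then $\Phi_{10}$ has a unique minimizer $u$, while $x$ and $y$ remain the unique minimizers of $\Phi_{00}$ and $\Phi_{11}$. Pin $q$ to $0$, and give $p$ the weight $\Phi_{00}(x)-\Phi_{10}(u)$. This shows that $\{(x,0,0),(u,1,0)\}$ is a tie of $\Phi'$. Its elements differ on $p$, so $x$ and $u$ differ on at most one terminal of $T$. Pinning $p$ to $1$ and adjusting the weight of $q$ shows in the same way that $u$ and $y$ differ on at most one terminal of $T$. Hence $x$ and $y$ differ on at most two.
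\end{proof}

\begin{corollary}\label{cor:closed}
Let $g$ be a cost function obtained from a network of valuated $\Delta$-matroids, with arbitrary edge weights, by minimizing over the edges that are not terminals. Then $g$ is a valuated $\Delta$-matroid.
\end{corollary}

\begin{proof}
Absorb the edge weights into the cost functions of the vertices, and let $\Phi$ be the total function. Suppose that $\Min(g,w)=\{s,s'\}$ with $s\ne s'$. Then $\Min(\Phi,w)$ projects onto $\{s,s'\}$. By Lemma~\ref{lem:cone} it contains a tie with one element above $s$ and the other above $s'$. Lemma~\ref{lem:short} gives $|s\sd s'|\le2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dich}}\label{sec:dich}

Case~2 is Theorem~\ref{thm:alg}. We treat cases~1 and~3 in turn.

\subsection{Proof of the first case}

\begin{lemma}\label{lem:sub}
If $f$ has no mixed tie, then $f$ is submodular.
\end{lemma}

\begin{proof}
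Let $x,y\in\dom f$ and $p=(x+y)/2$. A supporting hyperplane of the convex envelope of $f$ at $p$ gives a vector $w$ with $p\in\conv\Min(f,w)$. Let $A$ be the set of points of $\Min(f,w)$ between $x\wedge y$ and $x\vee y$. This interval is a face of the cube containing $p$, so $p\in\conv A$.

Let $u$ be a maximal element of $A$, and suppose that $u_i=0$ for some $i\in x\sd y$. As $p_i=\frac12$, some element of $A$ has $i$th coordinate $1$. Lemma~\ref{lem:cone} gives a tie $\{u,z\}$ with $z\in A$ and $z_i=1$. This tie is not mixed, so $z>u$, a contradiction. Hence $x\vee y\in A$, and symmetrically $x\wedge y\in A$. Since $(x\wedge y)+(x\vee y)=x+y$, we get $f(x\wedge y)+f(x\vee y)\le f(x)+f(y)$.
\end{proof}

\begin{lemma}\label{lem:aff}
If $f$ has no corner, then $\dom f$ is defined by constraints of the forms $x_i=c$, $x_i=x_j$ and $x_i\ne x_j$, and $f$ is affine on $\dom f$.
\end{lemma}

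\begin{proof}
Delete the coordinates that are constant on $\dom f$. From each class of coordinates that are tied together by equalities and disequalities on $\dom f$, keep only one. This creates no corner. So we may assume that $\dom f$ has no constant coordinate and projects onto at least three points on every pair of coordinates. We show that $f$ is then affine on the whole cube.

Fix $w$ and $i\ne j$, and let $g(a,b)=\min\{f(x)+w\cdot x: x_i=a,\ x_j=b\}$. Suppose that $g$ takes an infinite value, or that $g(0,0)+g(1,1)\ne g(0,1)+g(1,0)$. Then adding a suitable linear function of $(a,b)$ leaves $g$ with exactly three minimizers, which gives a corner of $f$. So $g$ is affine. Consequently
\[
\tau_i(w)=\min_{x_i=1}\bigl(f(x)+w\cdot x\bigr)-\min_{x_i=0}\bigl(f(x)+w\cdot x\bigr)
\]
does not depend on $w_j$ for any $j\neq i$. Thus $\tau_i(w)=c_i+w_i$ for a constant $c_i$.

Let $s$ be any point of the cube and let $t>0$. Put $w_i=-c_i-t$ if $s_i=1$, and $w_i=-c_i+t$ otherwise. The signs of the $\tau_i(w)$ show that $\Min(f,w)=\{s\}$. Letting $t\to0$ gives $s\in\Min(f,-c)$. As $s$ was arbitrary, $f(x)-c\cdot x$ is constant.
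\end{proof}

A sum of submodular Boolean cost functions, with infinite values allowed, can be minimized in polynomial time~\cite{CCJK06}. In the situation of Lemma~\ref{lem:aff}, an instance asks to minimize a linear function subject to constants, equalities and disequalities. Each connected component of this system has at most two solutions, and we choose the cheaper one. This proves case~1.

\subsection{Proof of the third case}

Suppose that $\Gamma$ has a long tie, a mixed tie and a corner. Using weights to select minimizers, and using the long tie to copy variables, follows the approach of Feder~\cite{Fed01} and McQuillan~\cite{McQ12}. We reduce from maximum independent set in cubic graphs. For some $c>0$, it is NP-hard to find in an $N$-vertex cubic graph an independent set within $cN$ of the maximum size~\cite{AK00}.

A \emph{part} is a vertex with a function $f\in\Gamma$, a rational vector $w$, and some distinguished half-edges called \emph{ports}. A part is \emph{satisfied} if its labels lie in $\Min(f,w)$. Our three features give three parts:
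\begin{itemize}
\item one with three ports, whose satisfying labelings show exactly two complementary patterns on the ports;
\item one with two ports, whose satisfying labelings show exactly $01$ and $10$;
\item one with two ports, whose satisfying labelings show exactly three patterns.
\end{itemize}
Choose $\gamma>0$ so that, in each part, $f(x)+w\cdot x$ exceeds its minimum by at least $\gamma$ whenever the part is not satisfied. Attaching the second part to a port negates that port. In this way we build a \emph{vertex block} with three ports and patterns $\{000,111\}$, and an \emph{edge block} with two ports and patterns $\{00,01,10\}$. Here the patterns are those that occur when all parts of the block are satisfied and none of its edges is broken.

Given a cubic graph $Q$ on $N$ vertices, let $Q'$ consist of two disjoint copies of $Q$, and let $\alpha(Q')$ be its independence number. Take a block for every vertex and every edge of $Q'$, and join their ports according to incidence. Join each remaining half-edge to its twin in the other copy. In each vertex block, mark one port. The weight of an edge is the sum of the entries of the vectors $w$ on its two halves, minus $\gamma$ if one of its halves is marked. The resulting instance has $m=O(N)$ edges, and its weights come from a fixed finite set.

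Let $C$ be the sum over all parts of $\min_x(f(x)+w\cdot x)$. Using a maximum independent set of $Q$ in both copies, we satisfy all parts without breaking an edge. Hence
\[
\opt\le C-\gamma\,\alpha(Q').
\]

Conversely, let $x$ be a labeling with $k$ unsatisfied parts. Let $I$ be the set of vertices of $Q'$ whose marked port has label $1$. On an edge that is not broken, it does not matter how the weight is divided between the two halves. So there is a constant $K$, depending only on $\Gamma$, with
\[
\cost(x)\ge C+\gamma k-\gamma|I|-K|\partial x| .
\]
Each unsatisfied part, and each broken edge other than those between twins, belongs to a vertex or an edge of $Q'$. An edge joining two blocks is counted as belonging to the edge of $Q'$. For each of them, delete from $I$ that vertex, or one endpoint of that edge. What remains is independent: two adjacent survivors would give an intact edge block the pattern $11$. Its size is at least
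\[
|I|-k-|\partial x|\ge\frac{C-\cost(x)-K|\partial x|}{\gamma}-|\partial x| .
\]
If $\cost(x)\le\opt+\eps m$ and $|\partial x|\le\eps m$, this is at least $\alpha(Q')-O(\eps N)$. One of the two copies then gives an independent set of $Q$ within $O(\eps N)$ of the maximum. For small $\eps$ this is NP-hard, which proves case~3. \qed

\appendix

\section{$\Delta$-Matroids and Approximate Counting}\label{app}

A nonempty relation $R\subseteq\{0,1\}^k$ is a \emph{$\Delta$-matroid} if for all $x,y\in R$ and $i\in x\sd y$ there is $z\in R$ with $i\in x\sd z\subseteq x\sd y$ and $|x\sd z|\le2$. The following characterization is well known~\cite{BGW03}. We include the short proof.

\begin{lemma}\label{lem:delta}
A nonempty relation has no long tie if and only if it is a $\Delta$-matroid.
\end{lemma}

\begin{proof}
If $R$ has no long tie, Lemma~\ref{lem:cone} with $w=0$ gives the exchange property. Conversely, let $R$ be a $\Delta$-matroid, and suppose that $\Min(R,w)=\{x,y\}$ with $|x\sd y|\ge3$. Choose $i\in x\sd y$ with $|w_i|$ largest. Interchanging $x$ and $y$ if necessary, we may assume that $w_i(y_i-x_i)\le0$. The point $z$ given by the exchange property then has $w\cdot z\le w\cdot x$ and $z\notin\{x,y\}$, a contradiction.
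\end{proof}

We turn to Theorem~\ref{thm:count}. Like the reductions of Sly~\cite{Sly10} and of Goldberg and Jerrum~\cite{GJ12}, the proof uses a gadget with two coexisting phases. In this appendix weights are multiplied along a factor.

\begin{lemma}\label{lem:gadget}
For every $\xi>0$ there is a gadget with three terminals, positive rational edge weights, and constraints $\{1\}$ (of various arities) and $\{0,2,3\}$ (of arity three), with the following property. The total weight $Z_j$ of its factors that contain a given set of $j$ terminals, and no other terminal, depends only on $j$, and
\[
Z_0>0,\qquad Z_1,Z_2\le\xi Z_0,\qquad Z_0\le Z_3\le2Z_0 .
\]
\end{lemma}

\begin{proof}
Take $N$ vertices with constraint $\{0,2,3\}$. Call their $3N$ edges, together with the three terminals, \emph{wires}. Each wire $e$ ends at a new vertex $a_e$, which is joined to a new vertex $b_e$. Both have constraint $\{1\}$. The vertices $b_e$ form a clique whose edges have weight $1/(2sN)$, where $s>0$ is chosen below. The terminals have weight $\nu$, and all other edges have weight $1$.

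The vertex $b_e$ must be matched inside the clique exactly when $e$ is selected. So if $k$ wires are selected, the clique contributes the number of perfect matchings on $k$ points times $(2sN)^{-k/2}$. This is the $k$th moment of a centered Gaussian variable of variance $1/(2sN)$. With $P(\psi)=1+3\psi^2+\psi^3$, we obtain $Z_j=\nu^jM_j$, where
\[
M_j=\sqrt{\frac{sN}{\pi}}\int_{\RR}\psi^j\,P(\psi)^N e^{-sN\psi^2}\,d\psi .
\]
Selecting no wire shows that $M_0\ge1$.

The function $\varphi(\psi)=\psi^{-2}\ln|P(\psi)|$ equals $3+\psi+O(\psi^2)$ near $0$, and tends to $0$ as $|\psi|\to\infty$. Also $\varphi(-\psi)<\varphi(\psi)$ for $\psi>0$. Hence $\varphi$ has a maximum $\beta>3$, attained at some $\psi^*>0$. Moreover, there are constants $0<\rho<\psi^*<\rho'$ and $\sigma>0$ with $\varphi\le\beta-\sigma$ outside $[\rho,\rho']$.

Let $s\in[\beta,2\beta]$. Outside $[\rho,\rho']$ the integrand is at most $|\psi|^je^{-\sigma N\psi^2}$ in absolute value, so this region contributes $O(N^{-j/2})$ to $M_j$. Let $q(s)$ be the contribution of $[\rho,\rho']$ to $M_0$. The contribution of this interval to $M_j$ lies between $\rho^jq(s)$ and $(\rho')^jq(s)$.

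As $N\to\infty$, the value $q(2\beta)$ is exponentially small. On the other hand, $\ln P(\psi)-\beta\psi^2$ is smooth near $\psi^*$ and has maximum $0$ there, so $q(\beta)=\Omega(1)$. By continuity, for large $N$ there is a rational $s\in[\beta,2\beta]$ with $N^{-1/2}\le q(s)\le2N^{-1/2}$. For this $s$,
\[
M_0=\Theta(1),\qquad M_1=O(N^{-1/2}),\qquad M_2=O(N^{-1/2}),\qquad M_3=\Theta(N^{-1/2}).
\]
Choose a rational $\nu=\Theta(N^{1/6})$ with $M_0\le\nu^3M_3\le2M_0$. Then $Z_1/Z_0=O(N^{-1/3})$ and $Z_2/Z_0=O(N^{-1/6})$, and it remains to take $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Both $1$ and $2$ occur as differences of consecutive elements of $D$. So, for some $p$, the set $D\cap[p,p+3]$ is $\{p,p+2,p+3\}$ or $\{p,p+1,p+3\}$.

Vertices with constraint $\{1\}$ can force an edge to be present (by a leaf), force it to be absent (by a vertex adjacent to a leaf), or negate it (by a vertex of degree two). At a vertex with constraint $D$, force $p$ edges to be present and all but three of the others to be absent. In the second case, also negate the three free edges. This simulates $\{0,2,3\}$ with weight one, so Lemma~\ref{lem:gadget} is available.

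We use a theorem of Petrank~\cite{Pet94} on three-dimensional matching. There are constants $B$ and $\theta>0$ for which the following is NP-hard. Given triples on $k$ elements, with each element in at most $B$ triples, distinguish the case that some disjoint triples cover all elements from the case that any disjoint triples leave at least $\theta k$ elements uncovered.

Replace each element by a vertex with constraint $\{1\}$. Replace each triple by the gadget of Lemma~\ref{lem:gadget}, with its terminals attached to its three elements. For fixed $\xi<1$ the graph has bounded degree and $O(k)$ vertices. Divide its partition function by $Z_0$ once for each triple, and call the result $Z$.

In a factor, every element picks one triple. In the first case $Z\ge1$. In the second case, the triples picked by all three of their elements are disjoint, so at least $\theta k/2$ triples are picked by exactly one or two elements. Therefore
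\[
Z\le B^k\,2^{k/3}\,\xi^{\theta k/2},
\]
which is less than $2^{-k}$ if $\xi$ is a small enough constant. An approximation within a factor $2^{k/2}$ distinguishes the two cases.
\end{proof}

\end{document}
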